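\documentclass[acmsmall,nonacm]{acmart}
\usepackage{mathtools,stmaryrd}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\bind}{\mathbin{{\gg}\!{=}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Let}[2]{\mathbf{let}\ #1=#2\ \mathbf{in}\ }
\newcommand{\wpc}[4]{\mathrm{wp}[#1,#2,#3](#4)}

\begin{document}

\title{A Direct Correctness Proof for the Denotational Product Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Watanabe, Kori, Sekiyama, Kura and Unno reduce temporal verification of effectful higher-order programs to weakest pre-conditions of product programs.
Their correctness proof lifts an extended semantics along a fibration and imports a simulation theorem for monad morphisms.
We prove the same result, with sums, recursion and arbitrary strong monads, by two short inductions on terms.
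One observes that the store-passing clauses are the semantic clauses of the state monad.
The other proves the simulation theorem from a logical relation that is equality at every ground type.
We use only the equational calculus of bicartesian closed categories and strong monads, together with continuity in the case of recursion.
The assumption that coproducts are stable turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Product constructions} turn a question about the traces of a system into a reachability question, by running the system alongside an automaton~\cite{VW86}.
Watanabe et al.~\cite{WKSKU} recently gave such a construction for higher-order programs with recursion, whose effects are described by a strong monad $T$.

Their \emph{denotational product construction} has two steps.
The input is a program $M$ that records a trace in a monoid $Z$, so that its monad is $T(\_\times Z)$, and a deterministic specification with state space $Y$.
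\emph{Synchronisation} reinterprets $M$ in the monad $S=T(\_\times Y)^Y$ along a strong monad morphism.
The \emph{store-passing style (SPS) transformation} then produces a $T$-effectful program $M^Y$ that carries the state explicitly.
The main theorem says that both steps preserve weakest pre-conditions.
It is stated without recursion in~\cite[Thms.~4.5 and~5.5]{WKSKU}, and with recursion in~\cite[Thm.~6.7]{WKSKU}.

The only proof we know is the original one, and both halves of it use substantial machinery.
For the SPS transformation, it generalises the semantics by a strong functor, identifies the transformed program with an instance of that semantics, and lifts a model on $\CC^2$ along a fibration obtained from subobjects of presheaves~\cite[\S7 and App.~D]{WKSKU}.
For synchronisation, it cites a simulation theorem of Katsumata~\cite{Kat13} and Kura~\cite{Kura}, which rests on another fibrational logical relation and is used under the hypothesis that coproducts are stable.

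In this paper we prove both halves directly, including the cited simulation theorem.
Our contributions are the following.
\begin{itemize}
\item We derive the simulation theorem from four elementary closure properties of one relation (\S\ref{sec:sync}). The argument works in every bicartesian closed category, stable or not.
\item We prove the SPS transformation correct at all types by comparing two lists of equations (\S\ref{sec:sps}). No logical relation or auxiliary model is involved.
\item We obtain recursion by adding one case to each induction, and conclude with the end-to-end reduction (\S\ref{sec:rec}).
\end{itemize}
The ingredients are classical.
In particular, our relation is a hand-written form of Katsumata's $\top\top$-lifting.
What we add is an arrangement in which the supporting theory is no longer needed.

We explain the ideas in \S\ref{sec:overview} and recall the calculus in \S\ref{sec:source}.
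The proof occupies \S\ref{sec:sync}--\S\ref{sec:rec}, and \S\ref{sec:related} gives detailed credits.

\section{Overview}\label{sec:overview}

As a guiding instance, let $T$ be a subprobability monad, $Z$ the monoid of finite words, and $Y$ the state set of a deterministic finite automaton.
The theorem then equates the probability that $M$ terminates with an accepted trace and the probability that $M^Y$ terminates in an accepting state.

\subsection{Synchronisation}

Given a strong monad morphism $\alpha\colon T\Rightarrow U$, we want $\alpha\circ\sem M_T=\sem M_U$ for programs with ground inputs and output.
A naive induction fails at subterms of function type, since $\alpha$ induces no map from $(T\sem\bt_T)^{\sem\bs_T}$ to $(U\sem\bt_U)^{\sem\bs_U}$.
We therefore relate two computations when the desired equation holds after every suitable pair of continuations.

The remaining obstacle is case analysis.
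A value $v\colon H\to X_1+X_2$, such as the result of a comparison, need not factor through either injection.
Stability would let us split $H$ by pulling the injections back along $v$.
We avoid this by relating ground values only when they are \emph{equal}.
Once the continuations are fixed, the goal has the form $g(v)=g'(v)$, and $g=g'$ follows from the universal property of $X_1+X_2$.

\subsection{SPS Transformation}

The source semantics interprets a function type by an object of the form $(T(X'\times Y)^Y)^X$, and the transformed program uses $T(X'\times Y)^{X\times Y}$.
This currying is the only difference between them.
After its administrative redexes are evaluated, each clause of the transformation is the corresponding semantic clause for $S$, applied to the current state.

\paragraph{Notation.}
We fix a bicartesian closed category $\CC$ and use its internal $\lambda$-calculus~\cite{LS86}.
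An \emph{element} $x\in X$ at \emph{stage} $H$ is a morphism $H\to X$.
A \emph{later stage} is a morphism $H'\to H$, along which elements are silently restricted by precomposition.
The words ``for all'' and ``whenever'' always range over elements at all later stages.
We use two extensionality principles.
\begin{itemize}
\item[(E1)] Functions $g,g'\in R^X$ are equal if $g(x)=g'(x)$ for all $x\in X$. Indeed, take for $x$ the projection $H\times X\to X$.
\item[(E2)] We have $R^{X_1+X_2}\cong R^{X_1}\times R^{X_2}$ and $R^0\cong 1$. Thus functions on a sum are equal if they agree on all $\iota_1w$ and $\iota_2w$, and any two functions on $0$ are equal.
\end{itemize}
We write $[g_1,g_2]$ for copairing, $!$ for the map out of $0$, and $(\_)^\dagger$ for the transpose along $(\_\times Y)\dashv(\_)^Y$.

A strong monad is presented by its unit $\eta$ and its bind morphisms $(\bind)\colon TX\times(TR)^X\to TR$, subject to the three monad laws~\cite{Moggi}.
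We abbreviate $m\bind\lambda x.n$ to $x\gets m;\,n$, so that $Tg(m)=x\gets m;\,\eta(gx)$.
In this notation, a \emph{strong monad morphism} is a family $\alpha_X\colon TX\to UX$ satisfying~\eqref{eq:mor}, and an \emph{Eilenberg--Moore algebra} is a morphism $\tau\colon T\Omega\to\Omega$ satisfying~\eqref{eq:alg}:
\begin{align}
\alpha(\eta x)&=\eta x, & \alpha(m\bind k)&=\alpha m\bind(\alpha\circ k),\label{eq:mor}\\
\tau(\eta\omega)&=\omega, & \tau(m\bind k)&=\tau\big(x\gets m;\,\eta(\tau(kx))\big).\label{eq:alg}
\end{align}
The monad $SX=T(X\times Y)^Y$ has the operations
\begin{equation}\label{eq:state}
(\eta x)(y)=\eta(x,y),\qquad (m\bind k)(y)=(x,y_1)\gets m(y);\,k(x)(y_1).
\end{equation}

\section{Source Program: The $\lambda_c$-Calculus}\label{sec:source}

We recall the setting of~\cite[\S3]{WKSKU}, postponing recursion to \S\ref{sec:rec}.

\subsection{Syntax}

Types and terms are generated by
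\begin{align*}
\bs,\bt&::=b\mid\mathbf 1\mid\mathbf 0\mid\bs\times\bt\mid\bs+\bt\mid\bs\to\bt,\\
M,N&::=x\mid()\mid o\,M\mid(M,N)\mid\delta(M,x_1.N_1,x_2.N_2)\mid M\,N\mid\lambda x.M,\\
o&::=c\mid e\mid\pi_i\mid\iota_i\mid\delta,
\end{align*}
with the usual simple typing rules.
A type is \emph{ground} if it contains no arrow, and a context is ground if all its types are.
A signature supplies the base types $b$, the effect-free constants $c$ and the generic effects $e$.
Each $c$ and $e$ has a ground arity (argument type) and a ground coarity (result type).
Unary $\delta$ eliminates $\mathbf 0$, and ternary $\delta$ is case analysis.
We write $\Let xMN$ for $(\lambda x.N)\,M$.

\subsection{Semantics and Weakest Pre-condition}

\begin{definition}[structure and interpretation]
A \emph{structure} $\cA$ consists of a strong monad $T$ on $\CC$, an object for each base type, and morphisms $a(c)\colon\sem\bs\to\sem\bt$ and $a(e)\colon\sem\bs\to T\sem\bt$ for each $c$ and $e$ of arity $\bs$ and coarity $\bt$.
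Products, sums and contexts are interpreted by the structure of $\CC$, and $\sem{\bs\to\bt}=(T\sem\bt)^{\sem\bs}$.
Put
\[
\hat c=\eta\circ a(c),\quad \hat e=a(e),\quad \hat\pi_i=\eta\circ\pi_i,\quad \hat\iota_i=\eta\circ\iota_i,\quad \hat\delta=\eta\circ{!}.
\]
A term $\Gamma\vdash M:\bt$ denotes the morphism $\sem M\colon\sem\Gamma\to T\sem\bt$ given by
\begin{equation}\label{eq:sem}
\begin{aligned}
\sem x\gamma&=\eta(\gamma_x),\qquad\sem{()}\gamma=\eta(\star),\\
\sem{o\,M}\gamma&=\sem M\gamma\bind\hat o,\\
\sem{(M,N)}\gamma&=v\gets\sem M\gamma;\ w\gets\sem N\gamma;\ \eta(v,w),\\
\sem{\delta(M,x_1.N_1,x_2.N_2)}\gamma&=\sem M\gamma\bind[\lambda w.\sem{N_1}(\gamma,w),\ \lambda w.\sem{N_2}(\gamma,w)],\\
\sem{M\,N}\gamma&=f\gets\sem M\gamma;\ v\gets\sem N\gamma;\ f(v),\\
\sem{\lambda x.M}\gamma&=\eta(\lambda v.\sem M(\gamma,v)).
\end{aligned}
\end{equation}
\end{definition}

Environments are indexed by variable names, so their order is immaterial.
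A subscript, as in $\sem M_T$, indicates the monad.
The interpretation of a ground type does not depend on it.
Two standard identities will be used:
\begin{align}
\sem{\Let xMN}\gamma&=v\gets\sem M\gamma;\ \sem N(\gamma,v),\label{eq:let}\\
\sem{N[P/x]}\gamma&=\sem N(\gamma,p\gamma)\quad\text{if }\sem P=\eta\circ p.\label{eq:subst}
\end{align}
The first follows from the last two clauses of~\eqref{eq:sem} and the unit law.
The second holds because only the variable clause inspects the environment.

\begin{definition}[weakest pre-condition~\cite{AKK22}]
For an Eilenberg--Moore algebra $\tau\colon T\Omega\to\Omega$ and a post-condition $Q\colon\sem\bt\to\Omega$, put $\wpc M\cA\tau Q=\tau\circ TQ\circ\sem M$.
\end{definition}

\section{Synchronisation with Specifications}\label{sec:sync}

\subsection{Translation along a Strong Monad Morphism}

Fix a structure $\cA$ with monad $T$ and a strong monad morphism $\alpha\colon T\Rightarrow U$.
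The structure $\alpha(\cA)$ has monad $U$, interprets $e$ by $\alpha\circ a(e)$, and otherwise agrees with $\cA$.

\begin{definition}[related values and computations]\label{def:rel}
By recursion on $\bt$ we define, at each stage, a relation $\sim_\bt$ between $\sem\bt_T$ and $\sem\bt_U$, and a relation $\approx_\bt$ between $T\sem\bt_T$ and $U\sem\bt_U$.
For ground $\bt$, the relation $\sim_\bt$ is equality.
For the other types:
\begin{itemize}
\item two pairs are related if their components are;
\item the related elements of a sum are the $\iota_iw$ and $\iota_iw'$ with $w\sim w'$;
\item $f\sim_{\bs\to\bt}f'$ if $f(v)\approx_\bt f'(v')$ whenever $v\sim_\bs v'$.
\end{itemize}
A \emph{test} of type $\bt$ is an object $R$ with functions $k\in(TR)^{\sem\bt_T}$ and $k'\in(UR)^{\sem\bt_U}$ such that $\alpha(kv)=k'v'$ whenever $v\sim_\bt v'$.
We put $m\approx_\bt m'$ if
\[
\alpha(m\bind k)=m'\bind k'\qquad\text{for all tests $(k,k')$ of type $\bt$.}
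\]
\end{definition}

By our convention on stages, the relations and the tests persist at later stages.
Pairing, projections and injections preserve $\sim$ at all types, since they also preserve equality.

\begin{lemma}[closure properties]\label{lem:closure}\leavevmode
\begin{enumerate}
\item[(a)] If $v\sim_\bt v'$, then $\eta v\approx_\bt\eta v'$.
\item[(b)] If $m\approx_\bs m'$ and $f\sim_{\bs\to\bt}f'$, then $m\bind f\approx_\bt m'\bind f'$.
\item[(c)] For ground $\bt$, we have $m\approx_\bt m'$ if and only if $\alpha m=m'$.
\item[(d)] If $f_i\sim_{\bs_i\to\bt}f_i'$ for $i=1,2$, then $[f_1,f_2]\sim[f_1',f_2']$. Any two functions of type $\mathbf 0\to\bt$ are related.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the unit law, this is the defining property of a test.

(b) If $(k,k')$ is a test of type $\bt$, then $(\lambda v.\,fv\bind k,\ \lambda v.\,f'v\bind k')$ is a test of type $\bs$.
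Apply it to $m\approx m'$ and use associativity.

(c) By (E1), the tests of a ground type are exactly the pairs $(k,\alpha\circ k)$.
So ``if'' is~\eqref{eq:mor}, and ``only if'' follows by taking $k=\eta$.

(d) Put $f=[f_1,f_2]$ and $f'=[f_1',f_2']$.
If $\bs_1+\bs_2$ is not ground, related arguments have the form $\iota_iw,\iota_iw'$ with $w\sim w'$, and the hypothesis applies.
If it is ground, related arguments are equal.
It then suffices to show, for each test $(k,k')$, that
\[
\lambda v.\,\alpha(fv\bind k)\;=\;\lambda v.\,f'v\bind k'.
\]
The two sides agree on every $\iota_iw$, because $w\sim_{\bs_i}w$ gives $f_iw\approx f_i'w$.
Hence they are equal by (E2).
For functions $f,f'$ on $\mathbf 0$, (E2) gives the displayed equation at once.
\end{proof}

\begin{lemma}[simulation]\label{lem:sim}
Let $\Gamma\vdash M:\bt$.
Whenever $\gamma\sim\gamma'$ componentwise, we have $\sem M_T\gamma\approx_\bt\sem M_U\gamma'$.
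In particular, $\alpha\circ\sem M_T=\sem M_U$ if $\Gamma$ and $\bt$ are ground.
\end{lemma}

\begin{proof}
The two interpretations of each $\hat o$ are related.
For $\pi_i$ and $\iota_i$ this follows from (a), for $c$ and $e$ from (c), and for $\delta$ from (d).

Now use induction on $M$, following~\eqref{eq:sem}.
Variables and $()$ follow from (a), the term $o\,M$ from (b), pairs from (a) and (b), and applications from two uses of (b).
For a subterm $N$ under a binder, the induction hypothesis says that
\[
\lambda v.\sem N_T(\gamma,v)\;\sim\;\lambda v.\sem N_U(\gamma',v).
\]
This gives abstractions by (a), and case analyses by (d) and (b).

For the last claim, take $\gamma=\gamma'=\id$ at stage $\sem\Gamma$ and apply (c).
\end{proof}

Let $\tau^T\colon T\Omega^T\to\Omega^T$ and $\tau^U\colon U\Omega^U\to\Omega^U$ be Eilenberg--Moore algebras.
An \emph{inference query} is a morphism $q\colon\Omega^T\to\Omega^U$ with $q\circ\tau^T=\tau^U\circ Uq\circ\alpha$.

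\begin{theorem}[correctness of synchronisation]\label{thm:sync}
Let $q$ be an inference query, and let $\Gamma\vdash M:\bt$ with $\Gamma$ and $\bt$ ground.
For every $Q\colon\sem\bt\to\Omega^T$,
\[
q\circ\wpc M\cA{\tau^T}Q=\wpc M{\alpha(\cA)}{\tau^U}{q\circ Q}.
\]
\end{theorem}

\begin{proof}
As in~\cite{WKSKU}, the query equation and naturality of $\alpha$ turn the left side into $\tau^U\circ U(q\circ Q)\circ\alpha\circ\sem M_T$.
Apply Lemma~\ref{lem:sim}.
\end{proof}

\subsection{Product Situations}

A specification supplies the data of Theorem~\ref{thm:sync} as follows~\cite[\S4.2]{WKSKU}.
For a monoid object $Z$ with unit $\epsilon$, the writer monad $\_\times Z$ has $\eta x=(x,\epsilon)$ and $(x,r)\bind k=(x',rr')$, where $(x',r')=kx$.

\begin{definition}[product situation]
A \emph{product situation} consists of a strong monad $T$ with an Eilenberg--Moore algebra $\tau\colon T\Omega\to\Omega$, a strong monad morphism $\alpha\colon\_\times Z\Rightarrow(\_\times Y)^Y$, an Eilenberg--Moore algebra $\Omega_0\times Z\to\Omega_0$, and an inference query $q_0\colon\Omega_0\to\Omega^Y$.
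Here $\Omega^Y$ carries the algebra $\mathrm{ev}^Y\colon(\Omega^Y\times Y)^Y\to\Omega^Y$.
\end{definition}

Write the algebra on $\Omega_0$ as $(\omega,r)\mapsto r*\omega$; its laws say that $*$ is a left action.
Put $y\cdot r=\pi_2(\alpha(\star,r)(y))$.
Since $(x,r)=(\star,r)\bind\lambda\_.\,\eta x$, equations~\eqref{eq:mor} give $\alpha(x,r)(y)=(x,y\cdot r)$.
The conditions on $\alpha$ and $q_0$ therefore read
\begin{equation}\label{eq:action}
y\cdot\epsilon=y,\qquad y\cdot(rr')=(y\cdot r)\cdot r',\qquad q_0(r*\omega)(y)=q_0(\omega)(y\cdot r).
\end{equation}

Let $W$ be the monad $T(\_\times Z)$, with unit $x\mapsto\eta(x,\epsilon)$ and with $m\bind k$ given by $(x,r)\gets m;\ (x',r')\gets kx;\ \eta(x',rr')$.
Written with elements, the maps of~\cite[Prop.~4.9]{WKSKU} are
\begin{align*}
\beta&\colon W\Rightarrow S,&\beta(m)(y)&=(x,r)\gets m;\ \eta(x,y\cdot r),\\
\tau^W&\colon W(T\Omega_0)\to T\Omega_0,&\tau^W(m)&=(n,r)\gets m;\ \omega\gets n;\ \eta(r*\omega),\\
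\tau^S&\colon S(\Omega^Y)\to\Omega^Y,&\tau^S(m)(y)&=\tau\big((p,y_1)\gets m(y);\ \eta(p\,y_1)\big),\\
q&\colon T\Omega_0\to\Omega^Y,&q(n)(y)&=\tau\big(\omega\gets n;\ \eta(q_0(\omega)(y))\big).
\end{align*}
Note that $\tau^S$ depends only on $\tau$ and $Y$.

\begin{proposition}\label{prop:situation}
The family $\beta$ is a strong monad morphism, $\tau^W$ and $\tau^S$ are Eilenberg--Moore algebras, and $q$ is an inference query for them.
\end{proposition}

\begin{proof}
The three unit laws follow from $y\cdot\epsilon=y$, $\epsilon*\omega=\omega$ and $\tau\circ\eta=\id$.
For the bind laws of $\beta$, $\tau^W$ and $\tau^S$, expand both sides, using respectively~\eqref{eq:action}, the action law for $*$, and~\eqref{eq:alg}.
The common values are
\begin{align*}
&\lambda y.\ (x,r)\gets m;\ (x',r')\gets kx;\ \eta(x',y\cdot rr'),\\
&(x,r)\gets m;\ (n,r')\gets kx;\ \omega\gets n;\ \eta(rr'*\omega),\\
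&\lambda y.\ \tau\big((x,y_1)\gets m(y);\ (p,y_2)\gets k(x)(y_1);\ \eta(p\,y_2)\big).
\end{align*}
Finally, by~\eqref{eq:action} and then~\eqref{eq:alg},
\begin{align*}
q(\tau^Wm)(y)&=\tau\big((n,r)\gets m;\ \omega\gets n;\ \eta(q_0(\omega)(y\cdot r))\big)\\
&=\tau\big((n,r)\gets m;\ \eta(q(n)(y\cdot r))\big)=\tau^S(Sq(\beta m))(y).\qedhere
\end{align*}
\end{proof}

\section{SPS Transformation}\label{sec:sps}

Fix a strong monad $T$, an object $Y$, and any structure $\cA$ with monad $S=T(\_\times Y)^Y$.
We use the transformation of~\cite[Def.~5.1]{WKSKU} unchanged, writing $M^Y$ for its $M^{\_\times Y}$.

\begin{definition}[SPS transformation]
Add a base type $b^Y$, interpreted by $Y$.
The type $\bt'$ is obtained from $\bt$ by recursively replacing $\bt_1\to\bt_2$ with $(\bt_1'\times b^Y)\to(\bt_2'\times b^Y)$.
A term $\Gamma\vdash M:\bt$ becomes the term $\Gamma',y:b^Y\vdash M^Y:\bt'\times b^Y$ below.
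The variable $z$ is fresh, and $N\{x\}$ abbreviates $N[\pi_1z/x,\pi_2z/y]$.
\begin{align*}
x^Y&=(x,y),\qquad()^Y=((),y),\qquad(c\,M)^Y=c\,M^Y,\qquad(e\,M)^Y=e\,M^Y,\\
(o\,M)^Y&=\Let z{M^Y}(o\,(\pi_1z),\pi_2z)\qquad(o=\pi_i,\iota_i,\delta),\\
(M,N)^Y&=\Let z{\big(\Let z{M^Y}(\pi_1z,\Let y{\pi_2z}N^Y)\big)}\\
&\qquad((\pi_1z,\pi_1\pi_2z),\pi_2\pi_2z),\\
(M\,N)^Y&=\Let z{M^Y}(\pi_1z)\,(\Let y{\pi_2z}N^Y),\\
(\lambda x.M)^Y&=(\lambda z.M^Y\{x\},\,y).
\end{align*}
Case analysis $\delta(M,x_1.N_1,x_2.N_2)$ becomes $\delta(D,\,z.N_1^Y\{x_1\},\,z.N_2^Y\{x_2\})$, where
\[
D=\Let z{M^Y}\delta(\pi_1z,\ x_1.\iota_1(x_1,\pi_2z),\ x_2.\iota_2(x_2,\pi_2z)).
\]
Arities and coarities are multiplied by $b^Y$.
The target structure $\cA^Y$ has monad $T$, and interprets $c$ by $a(c)\times\id_Y$ and $e$ by $a(e)^\dagger$.
\end{definition}

The isomorphisms $\rho\colon\sem\bt_S\to\sem{\bt'}_T$ are the identity at $b$, $\mathbf 1$ and $\mathbf 0$, and act componentwise on products, sums and contexts.
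At function types they are determined by
\begin{equation}\label{eq:rho}
(\rho f)(\rho v,y)=S\rho(fv)(y).
\end{equation}
Thus $\rho f$ is $f$ conjugated by isomorphisms and then uncurried, which shows inductively that $\rho$ is invertible.
At ground types it is the identity.
Write $\tr M$ for the interpretation $\sem{M^Y}_T$ in $\cA^Y$.

\begin{lemma}\label{lem:sps}
For every $\Gamma\vdash M:\bt$ and all $\gamma\in\sem\Gamma_S$ and $y\in Y$,
\[
\tr M(\rho\gamma,y)=S\rho(\sem M_S\gamma)(y).
\]
\end{lemma}

\begin{proof}
Interpret the clauses of the transformation by~\eqref{eq:sem}, removing each $\mathbf{let}$ by~\eqref{eq:let} and each substitution by~\eqref{eq:subst}.
For $\theta\in\sem{\Gamma'}_T$, the monad laws give
\begin{align*}
\tr x(\theta,y)&=\eta(\theta_x,y),\qquad\tr{()}(\theta,y)=\eta(\star,y),\\
\tr{o\,M}(\theta,y)&=(v,y_1)\gets\tr M(\theta,y);\ \hat o(v)(y_1),\\
\tr{(M,N)}(\theta,y)&=(v,y_1)\gets\tr M(\theta,y);\ (w,y_2)\gets\tr N(\theta,y_1);\ \eta((v,w),y_2),\\
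\tr{\delta(M,\ldots)}(\theta,y)&=(v,y_1)\gets\tr M(\theta,y);\ [\lambda w.\tr{N_1}(\theta,w,y_1),\ \lambda w.\tr{N_2}(\theta,w,y_1)](v),\\
\tr{M\,N}(\theta,y)&=(f,y_1)\gets\tr M(\theta,y);\ (v,y_2)\gets\tr N(\theta,y_1);\ f(v,y_2),\\
\tr{\lambda x.M}(\theta,y)&=\eta\big(\lambda(v,y_1).\tr M(\theta,v,y_1),\ y\big).
\end{align*}
Here $\hat o$ is formed for the monad $S$, on the objects $\sem{\bt'}_T$.
In the fourth line we have also used (E2) to move the outer case analysis into the two branches of $D$.

By~\eqref{eq:state}, these are exactly the clauses~\eqref{eq:sem} for the monad $S$, evaluated at $y$, except that functions are uncurried.
So an induction on $M$ proves the lemma, provided that $\rho$ respects each operation occurring in~\eqref{eq:sem}.

For unit and bind, the monad laws give $S\rho(\eta v)=\eta(\rho v)$, and $S\rho(m\bind k)=S\rho(m)\bind k'$ whenever $k'\circ\rho=S\rho\circ k$.
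Tuples, projections, injections, copairing and $!$ are respected because $\rho$ acts componentwise.
Constants and effects are respected because $\rho$ is the identity on their arities and coarities.
Application is~\eqref{eq:rho}.
For abstraction, \eqref{eq:rho} and the induction hypothesis give
\begin{equation}\label{eq:abs}
\rho\big(\lambda v.\sem M_S(\gamma,v)\big)=\lambda(w,y_1).\tr M(\rho\gamma,w,y_1),
\end{equation}
as one sees by evaluating both sides at $(\rho v,y_1)$.
\end{proof}

\begin{theorem}[correctness of the SPS transformation]\label{thm:sps}
Let $\tau\colon T\Omega\to\Omega$ be an Eilenberg--Moore algebra.
For every $\Gamma\vdash M:\bt$, of arbitrary types, and every $Q\colon\sem\bt_S\to\Omega^Y$,
\[
\big(\wpc M\cA{\tau^S}Q\circ\rho^{-1}\big)^\dagger=\wpc{M^Y}{\cA^Y}\tau{(Q\circ\rho^{-1})^\dagger}.
\]
\end{theorem}

\begin{proof}
Evaluate both sides at $(\rho\gamma,y)$.
The left side equals
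\[
\tau\big((v,y_1)\gets\sem M_S(\gamma)(y);\ \eta(Q(v)(y_1))\big)
\]
by the definition of $\tau^S$, and so does the right side by Lemma~\ref{lem:sps}.
\end{proof}

\section{Recursion}\label{sec:rec}

We now assume, as in~\cite[\S6]{WKSKU}, that hom-sets are $\omega$-CPOs and that composition, tupling, cotupling and currying are $\omega$-continuous.
Since bind and the components of monad morphisms are morphisms of $\CC$, all our expressions are continuous in the elements they mention.
We also assume that $T$ is \emph{pseudo-lifting}: there is $\bot_0\colon1\to T0$ such that $\bot^T=T(!)\circ\bot_0$ is least in $\CC(1,TX)$ for each $X$.
The following facts about $\bot$ are standard (cf.~\cite{Kat13}).

\begin{lemma}\label{lem:bot}
Let $\alpha\colon T\Rightarrow U$ be a strong monad morphism, possibly the identity, and put $\bot^U=\alpha(\bot^T)$.
Then $\bot^U\bind k=\bot^U$ for all $k$, and $\bot^U$ is least at every stage.
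\end{lemma}

\begin{proof}
We have $\bot^U\bind k=\alpha(\bot_0)\bind(k\circ{!})$.
By (E2) we may replace $k\circ{!}$ with $\eta\circ{!}$, which yields $\bot^U$.
Next, let $m\colon H\to UX$ have name $\bar m\colon1\to(UX)^H$.
Apply the monotone operation $n\mapsto(g\gets\alpha n;\ g(h))$, with $h=\id_H$, to the inequality $\bot^T\le\eta\bar m$.
The result is $\bot^U\le m$.
\end{proof}

Hence $U$ is pseudo-lifting too, and $\alpha$ preserves least elements.
This applies to $W$ and $S$, through the morphisms $m\mapsto(x\gets m;\,\eta(x,\epsilon))$ and $m\mapsto\lambda y.\,(x\gets m;\,\eta(x,y))$.
In particular, $\bot^S=\lambda y.\bot^T$.

\begin{definition}[recursive functions]
If $\Gamma,f:\bs\to\bt,x:\bs\vdash M:\bt$, then $\Gamma\vdash\mu fx.M:\bs\to\bt$.
Its interpretation is
\begin{equation}\label{eq:rec}
\sem{\mu fx.M}\gamma=\eta\Big(\bigvee_n\varphi_n\Big),\qquad\varphi_0=\lambda v.\bot,\qquad\varphi_{n+1}=\lambda v.\sem M(\gamma,\varphi_n,v).
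\end{equation}
Its transformation is $(\mu fx.M)^Y=(\mu fz.M^Y\{x\},\,y)$.
\end{definition}

This agrees with~\cite[Def.~6.4]{WKSKU}, where the interpretation is $\eta(\mathrm{al}(\bigvee_nu_n))$ with
\[
\mathrm{al}(u)=\lambda v.\,(g\gets u;\ gv),\qquad u_0=\bot,\qquad u_{n+1}=\eta\big(\lambda v.\sem M(\gamma,\mathrm{al}(u_n),v)\big).
\]
Indeed, $\mathrm{al}$ is continuous, $\mathrm{al}(\bot)=\lambda v.\bot$ and $\mathrm{al}\circ\eta=\id$, so $\varphi_n=\mathrm{al}(u_n)$.
Clause~\eqref{eq:rec} does not inspect the environment, so~\eqref{eq:subst} remains valid.

\begin{theorem}\label{thm:rec}
Theorems~\ref{thm:sync} and~\ref{thm:sps} hold for terms with recursion.
\end{theorem}

\begin{proof}
It suffices to add the case $\mu fx.M$ to the inductions in Lemmas~\ref{lem:sim} and~\ref{lem:sps}.

For Lemma~\ref{lem:sim}, let $\varphi_n$ and $\varphi_n'$ be the approximants for $T$ and $U$, at related environments.
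We have $\varphi_0\sim\varphi_0'$, since $\alpha(\bot\bind k)=\bot=\bot\bind k'$ by Lemma~\ref{lem:bot}.
The induction hypothesis for $M$ then gives $\varphi_n\sim\varphi_n'$ for every $n$.
That is, $\alpha(\varphi_nv\bind k)=\varphi_n'v'\bind k'$ for all $v\sim v'$ and all tests $(k,k')$.
These equations pass to suprema by continuity.
So $\bigvee_n\varphi_n\sim\bigvee_n\varphi_n'$, and Lemma~\ref{lem:closure}(a) concludes.

For Lemma~\ref{lem:sps}, let $\varphi_n$ be the approximants for $S$ at $\gamma$.
By~\eqref{eq:subst} and~\eqref{eq:rec}, we have $\tr{\mu fx.M}(\rho\gamma,y)=\eta(\bigvee_n\psi_n,\,y)$, where
\[
\psi_0=\lambda(w,y_1).\bot,\qquad\psi_{n+1}=\lambda(w,y_1).\tr M(\rho\gamma,\psi_n,w,y_1).
\]
Now $\rho\varphi_0=\psi_0$, because $S\rho(\bot^S)=\bot^S=\lambda y.\bot^T$.
If $\rho\varphi_n=\psi_n$, then~\eqref{eq:abs} at the environment $(\gamma,\varphi_n)$ gives $\rho\varphi_{n+1}=\psi_{n+1}$.
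By continuity, $\rho(\bigvee_n\varphi_n)=\bigvee_n\psi_n$, as required.
\end{proof}

\begin{corollary}[correctness of the product construction]\label{cor:main}
Fix a product situation and a structure $\cA$ with monad $T(\_\times Z)$.
Let $\Gamma\vdash M:\bt$ with $\Gamma$ and $\bt$ ground; under the assumptions of this section, $M$ may use recursion.
For every $Q\colon\sem\bt\to T\Omega_0$,
\[
\big(q\circ\wpc M\cA{\tau^W}Q\big)^\dagger=\wpc{M^Y}{\beta(\cA)^Y}\tau{(q\circ Q)^\dagger}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:sync} to the data of Proposition~\ref{prop:situation}.
Then apply Theorem~\ref{thm:sps} to $\beta(\cA)$ and $q\circ Q$, with $\rho=\id$.
Theorem~\ref{thm:rec} covers recursion.
\end{proof}

\section{Related Work}\label{sec:related}

\subsection{The Denotational Product Construction}

The construction and the correctness statements are due to Watanabe et al.~\cite{WKSKU}.
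Our Theorems~\ref{thm:sync}, \ref{thm:sps} and~\ref{thm:rec} are their Theorems~4.5, 5.5 and~6.7 without the stability hypothesis, and Proposition~\ref{prop:situation} is their Proposition~4.9.
The four reductions in their \S8 are instances of Corollary~\ref{cor:main}.
We pass from denotations to weakest pre-conditions as they do.
The difference lies in the statements about denotations: Lemma~\ref{lem:sps} and its recursive case replace their \S7 and Appendix~D, and Lemma~\ref{lem:sim} proves what they cite as Lemma~4.3.

\subsection{Relating Monadic Semantics}

The closest precedent for \S\ref{sec:sync} is Katsumata's solution of the effect simulation problem~\cite{Kat13}, together with Kura's version for ground types~\cite{Kura}.
Relating computations through continuations is the $\top\top$-lifting of Lindley and Stark~\cite{LiS05} and Katsumata~\cite{Kat05}.
Indexing relations by stages follows Jung and Tiuryn~\cite{JT93}.
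Filinski~\cite{Fil07} relates monadic semantics in the presence of recursion, and~\cite{AKS25} extends the fibrational approach to call-by-push-value.

For sums, Fiore and Simpson~\cite{FS99} use Grothendieck logical relations and stable coproducts.
Katsumata~\cite{Kat08} showed, for the definability problem, that $\top\top$-closure can handle sums in any bicartesian closed category.
Lemma~\ref{lem:closure}(d) is a small instance of the same idea.
Because our relation is equality at all ground types by definition, we need neither a closure operator on values nor a lemma computing the relation at compound ground types.

\subsection{Store-Passing Translations}

The monad $S$ is the usual state monad transformer applied to $T$~\cite{LHJ95}, and its agreement with state passing is folklore.
M{\o}gelberg and Staton~\cite{MS14} study a linear state-passing translation and prove it fully complete.
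In \S\ref{sec:sps} we carry out the folklore argument for the precise transformation of~\cite{WKSKU}.
The fibrational lifting theorems of that paper are, as its authors observe, equivalent to the equation in Lemma~\ref{lem:sps}, so they can be recovered from it.

\section{Conclusion}

We have proved the denotational product construction correct by two inductions on terms, in any bicartesian closed category, with the usual order enrichment when recursion is present.
Only synchronisation calls for a logical relation, and four closure properties suffice for it.
Like the original theorem, ours concerns terminating traces; it does not address specifications of infinite behaviour.

\end{document}
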